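\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Spin}{{\rm Spin}(7)}
\newcommand{\spin}{\mathfrak{spin}(7)}
\newcommand{\SU}{{\rm SU}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Kawai's deformation theorems for
homogeneous associative submanifolds of $S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawai studied the deformations of homogeneous associative submanifolds
of $S^7$ by computing eigenspaces of a twisted Dirac operator.
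We prove his two theorems without computing this operator.
Upper bounds come from differentiating three linear identities on
Cayley planes, and lower bounds come from explicit families.
For Lotay's example $A_3$ we obtain actual non-trivial deformations,
and not only infinitesimal ones.
\end{abstract}

\section{Introduction}

The Cayley form of $\R^8$ induces a nearly parallel $G_2$-structure on
$S^7$ with automorphism group $\Spin$. A 3-submanifold of $S^7$ is
associative when its cone is Cayley. It is rigid when $\Spin$ accounts
for all of its infinitesimal associative deformations.

Lotay's classification of homogeneous associative submanifolds
\cite{Lotay}, which builds on \cite{Mashimo}, lists eight examples.
Five are Lagrangian in the nearly K\"ahler $S^6$, namely the totally
geodesic $S^3$ and $L_1,\dots,L_4$. The others are a torus $A_1$, the
Hopf lift $A_2$ of the twisted cubic in $\C P^3$, and a 3-sphere $A_3$.
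We give short proofs of the following results of Kawai
\cite[Theorems 1.1 and 1.2]{Kawai}.

\begin{thm}\label{thm:A}
\begin{enumerate}
\item $A_1$ is rigid.
\item $A_2$ is not rigid, and its deformations are unobstructed.
Up to $\Spin$, all its infinitesimal associative deformations, and all
associative submanifolds close to it, come from the Hopf lifts of the
${\rm PGL}(4,\C)$-translates of the twisted cubic.
\item $A_3$ is not rigid. In fact, it lies in a smooth family of
associative submanifolds which is non-trivial to first order.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:L}
Let $L$ be one of $S^3,L_1,L_2,L_3,L_4$. Every infinitesimal associative
deformation of $L$ is the sum of an infinitesimal Lagrangian deformation
in $S^6$ and a deformation induced by $\mathfrak g_2^\perp\subset\spin$.
Every associative submanifold close to $L$ is $\Spin$-congruent to a
Lagrangian submanifold of $S^6$.
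\end{thm}

The last sentence of Theorem \ref{thm:A} goes beyond \cite{Kawai}, where
the deformations of $A_3$ are infinitesimal, and beyond \cite{Kawai2},
where they are integrated to second order. Kawai also shows that they
form a space of dimension 34. That number is not part of either theorem,
and we neither use nor reprove it.

The proof in \cite{Kawai} writes McLean's Dirac operator \cite{McLean}
in adapted frames three times: for special Legendrians, for Lagrangians
and for $A_3$. It then computes the curl operator of a homogeneous space
and solves first order systems on $\SU(2)$ by harmonic analysis.
Moore \cite{Moore} later counted the infinitesimal deformations of $A_2$
using the Riemann--Roch theorem and the spectra of line bundles on $\C P^1$.
We replace these computations by three observations.
\begin{itemize}
\item If a form vanishes on the cone, an identity involving its Hodge dual
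can be linearized without varying the metric. This gives all the
equations that we need, with no connection or moving frame.
\item The cone over $A_2$ is both Lagrangian and complex. The first
property leads to closed self-dual 2-forms, and the second identifies
them by Hartogs' theorem.
\item $A_3$ can be deformed by an explicit formula containing a binary
quartic. A multiplicity count shows that this deformation is non-trivial,
so no differential equation has to be solved on $A_3$.
\end{itemize}

Several ingredients are known. Kawai obtains equivalent reductions to
those of Section 3 from the Dirac operator, and the linearized Cayley
equation on a special Lagrangian appears in \cite[Section 2.2]{Englebert}.
We keep, and prove again, the Fourier count on $A_1$ and the scalar
eigenvalue counts of \cite{Kawai}, which follow the method of Ohnita
\cite{Ohnita}. Complex geometry was used to find curl eigenvalues on links
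of complex cones by Lotay \cite{LotayStab}. Our formula for $A_3$ was
obtained by applying Fox's twistor construction of ruled Cayley cones
\cite{Fox} (see also \cite{Lotay}) to the Veronese surface in $S^4$,
although we verify it directly.

Section 2 contains the identities on Cayley planes and their
linearizations. Section 3 applies them to special Legendrian and
Lagrangian submanifolds. Section 4 treats the examples and proves the
two theorems.

\medskip
\noindent{\bf Notation}:
$M\subset S^7$ is a compact connected 3-submanifold, $C=\R_{>0}M$ is its
cone, and $r=|x|$. A form on $C$ has {\bf order} $k$ if pulling back by
$x\mapsto sx$ multiplies it by $s^k$ for all $s>0$. We write $\mu_M(\lambda)$
for the multiplicity of $\lambda$ as an eigenvalue of the Laplacian on
functions on $M$. The harmonic functions of order $k$ on $C$ thus form a
space of dimension $\mu_M(k(k+2))$. Closeness of submanifolds refers to the
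$C^{1,\alpha}$ topology. Dimensions are real unless stated otherwise.

\section{Preliminaries}

\subsection{$\Spin$ geometry}

We use the conventions of \cite{Kawai}. On $\R^8=\C^4$, with
$z_j=x_{2j-2}+ix_{2j-1}$, put
\begin{align*}
\varphi&=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356},\\
\omega_j&=dx_0\wedge dx_j+i(\partial_j)\varphi\quad(1\le j\le7),
\qquad \Omega=dz_{1234}.
\end{align*}
Then $\omega_1$ is the standard K\"ahler form, and
\[
\omega_6=\re(dz_{14}+dz_{23}),\qquad \omega_7=\im(dz_{14}-dz_{23}).
\]
The {\bf Cayley form} is
$\Phi=dx_0\wedge\varphi+*_{\R^7}\varphi=\frac12\omega_1^2+\re\Omega$,
and $\Spin\subset{\rm SO}(8)$ is its stabilizer. In particular
$\spin\cap\mathfrak{gl}(4,\C)=\su(4)$.

We use the following standard facts \cite{HL,Bryant}.
We have $\Phi|_V\le{\rm vol}_V$ for each oriented 4-plane $V$, and $V$ is
called {\bf Cayley} if equality holds. The group $\Spin$ has dimension 21.
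It is transitive on Cayley planes, and on $S^7$ with stabilizer $G_2$ at
$\partial_0$. It preserves $\Lambda^2_7={\rm span}\{\omega_1,\dots,\omega_7\}$
and acts there as ${\rm SO}(7)$. Hence each $\omega_j$ is conjugate to
$\omega_1$, and the complex 2-planes of the associated complex structure
are Cayley.

\begin{lem}\label{lem:plane}
On a Cayley plane $V$, with Hodge star $*$, we have
\[
*(dx_0|_V)=\varphi|_V,\qquad
*(\omega|_V)=\omega|_V\quad(\omega\in\Lambda^2_7),\qquad
\im\Omega|_V=0.
\]
\end{lem}

\begin{proof}
The first identity is the case $v=\partial_0$ of
$*(v^\flat|_V)=i(v)\Phi|_V$. This statement and the second identity are
$\Spin$-invariant, so we may take $V={\rm span}\{\partial_0,\dots,\partial_3\}$.
The former holds because no monomial of $\Phi$ has exactly three indices in
$\{0,1,2,3\}$. The latter holds because the $\omega_j$ restrict to
$dx_{01}+dx_{23}$, $dx_{02}+dx_{31}$, $dx_{03}+dx_{12}$ or $0$.
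For the third identity, differentiate the value of $\Phi$ on $e^{i\theta}V$
at its maximum $\theta=0$.
\end{proof}

\subsection{Associative deformations}

Let $M$ be associative. We regard a normal vector field of $M$ in $S^7$ as a
map $\psi:C\to\R^8$ of order 1, taken modulo maps tangent to $C$.

\begin{definition}
We call $\psi$ an {\bf infinitesimal associative deformation} if, for each
$x\in C$, the curve $t\mapsto({\rm id}+t\,d\psi)(T_xC)$ is tangent at $t=0$
to the manifold of Cayley planes. These form a vector space $\Def(M)$.
The deformations $\psi(x)=Xx$ with $X\in\spin$ are {\bf trivial}, and $M$ is
{\bf rigid} if there are no others.
\end{definition}

This is the usual linearization of the associative condition. For a constant
form $\alpha$ on $\R^8$, Cartan's formula gives
\[
\dot\alpha:=\frac{d}{dt}\Big|_{t=0}({\rm id}+t\psi)^*\alpha
=d\big(i(\psi)\alpha|_C\big).
\]

\begin{lem}\label{lem:var}
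Let $\psi=(\psi_0,\dots,\psi_7)\in\Def(M)$.
\begin{enumerate}
\item If $x_0=0$ on $C$, then $*d\psi_0=\dot\varphi$.
\item If $\omega\in\Lambda^2_7$ and $\omega|_C=0$, then $*\dot\omega=\dot\omega$.
\item $\im\dot\Omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
At $x\in C$, choose linear maps $B_t={\rm id}+t\,d\psi+O(t^2)$ from $T_xC$ to
$\R^8$ with Cayley images. Pull back Lemma \ref{lem:plane} by $B_t$ and
differentiate at $t=0$. The derivative of $*$ does not contribute, since it is
applied to $dx_0|_C=0$ in the first case and to $\omega|_C=0$ in the second.
\end{proof}

The next standard lemma is needed only for the statement about submanifolds
close to $A_2$.

\begin{lem}\label{lem:complete}
Let $M_y$, for $y$ near $0\in\R^N$, be a smooth family of associative
submanifolds with $M_0=M$. If its derivative at $0$ maps onto $\Def(M)$, then
it contains every associative submanifold close to $M$.
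\end{lem}

\begin{proof}
Nearby associative submanifolds are the graphs of the small normal fields $s$
solving an equation $F(s)=0$. Here $F:C^{1,\alpha}\to C^{0,\alpha}$ is smooth
and $dF_0$ is elliptic with kernel $\Def(M)$ \cite{McLean,Gayet}.
Let $\Pi$ be the $L^2$ projection to this kernel. The Schauder estimate
$\|s\|\le c(\|dF_0s\|+\|\Pi s\|)$ and the mean value inequality show that
$(F,\Pi)$ is injective near $0$. So a small solution $s$ is determined by
$\Pi s$. By the submersion theorem, the family realizes every small value of
$\Pi s$.
\end{proof}

\section{Associative deformations of special Legendrians and Lagrangians}

Let $Z(M)$ be the space of closed self-dual 2-forms of order 2 on $C$.
Recall that $M\subset S^6=S^7\cap\{x_0=0\}$ is {\bf Lagrangian} if the 2-form
$\sigma=i(r\partial_r)\varphi$ vanishes on it. An infinitesimal Lagrangian
deformation is a normal field $\psi$ in $S^6$ with $L_\psi\sigma|_M=0$.
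We state the two reductions together and prove them afterwards.

\begin{prop}\label{prop:SL}
Let $M$ be associative, and suppose that some non-zero $\omega\in\Lambda^2_7$
vanishes on $C$. Then
\[
\dim\Def(M)\le\dim Z(M)+\mu_M(8).
\]
\end{prop}

\begin{prop}\label{prop:Lag}
Let $M\subset S^6$ be associative, and suppose that every eigenfunction on $M$
with eigenvalue $3$ is the restriction of a linear function on $\R^7$.
Then both conclusions of Theorem \ref{thm:L} hold for $M$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:SL}]
After applying $\Spin$ we may assume that $\omega=\omega_1$, so that $C$ is
special Lagrangian. Then $\psi\in\Def(M)$ is determined by the 1-form
$\beta=i(\psi)\omega|_C$, which has order 2. We have McLean's identity
$i(\psi)\im\Omega|_C=-*\beta$, as one sees by using $\SU(4)$ to move a tangent
plane to $\R^4\subset\C^4$. Thus Lemma \ref{lem:var} gives
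\[
d\beta\in Z(M),\qquad d*\beta=0.
\]
If $d\beta=0$, then $2\beta=L_{r\partial_r}\beta=d(\beta(r\partial_r))$, so
$\beta$ is the differential of a harmonic function of order 2. Hence the kernel
of $\psi\mapsto d\beta$ has dimension at most $\mu_M(8)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lag}]
Let $\psi\in\Def(M)$. The form $*d\psi_0=\dot\varphi$ is exact, so $\psi_0$ is
harmonic of order 1. By hypothesis $\psi_0=\langle v,x\rangle$ for some
$v\in\R^7$. Since $S^7=\Spin/G_2$, there is $X\in\mathfrak g_2^\perp$ with
$X\partial_0=-v$, and then $(Xx)_0=\langle v,x\rangle$. After subtracting $Xx$
from $\psi$ we have $\psi_0=0$, and therefore $\dot\varphi=0$. The first
equation says that $\psi$ is tangent to $S^6$. The second, contracted with
$r\partial_r$, says that $L_\psi\sigma|_M=0$.

Now let $M'$ be associative and close to $M$. Eigenvalues depend continuously
on the metric by the min-max principle, so $\mu_{M'}(3)\le\mu_M(3)\le7$.
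The eight coordinate functions are harmonic on the cone over $M'$, which is
minimal. Hence they are linearly dependent there. After applying $\Spin$ we
have $x_0=0$ on this cone, and then $\varphi$ vanishes on it by
Lemma \ref{lem:plane}. So $M'$ is Lagrangian.
\end{proof}

\section{The homogeneous examples in $S^7$}

\subsection{The list of examples}

Write elements of $\SU(2)$ and a basis of $\su(2)$ as
\[
g=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\quad
E_1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
E_2=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\quad
E_3=\begin{pmatrix}i&0\\0&-i\end{pmatrix}.
\]
On $V_n={\rm Sym}^n\C^2$ we have $-\sum E_j^2=n(n+2)$. The eigenvalues $im$ of
$E_3$ are simple, with {\bf weights} $m=n,n-2,\dots,-n$. We embed $\SU(2)$ in
$\SU(4)$ by identifying $\C^4$ with $V_3$. With
$E(\zeta)=(\re\zeta)E_1+(\im\zeta)E_2$, the action is
\begin{equation}\label{eq:action}
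\begin{split}
E(\zeta)z&=(\sqrt3\zeta z_2,\ 2\zeta z_3-\sqrt3\bar\zeta z_1,\
\sqrt3\zeta z_4-2\bar\zeta z_2,\ -\sqrt3\bar\zeta z_3),\\
E_3z&=(3iz_1,\ iz_2,\ -iz_3,\ -3iz_4).
\end{split}
\end{equation}
Let $T^3\subset\SU(4)$ be the diagonal torus. The first three examples are
\begin{gather*}
A_1=T^3\cdot\tfrac12(1,1,1,i)\cong T^3,\qquad
A_2=\SU(2)\cdot(1,0,0,0)\cong\SU(2)/\Z_3,\\
A_3=\SU(2)\cdot\tfrac1{\sqrt2}(0,1,i,0)\cong\SU(2).
\end{gather*}

The Lagrangian examples are orbits $\SU(2)\cdot p$ of unit vectors, and we need
them only up to orthogonal equivalence. Let $\SU(2)$ act on $\R^3$ through
${\rm SO}(3)$, with coordinates $x,y,z$ such that $E_3$ generates the rotations
about the $x$-axis. Let $\mathcal H$ be the space of harmonic cubics on $\R^3$,
so that $\mathcal H\otimes\C=V_6$.
\[
\begin{array}{c|c|c|c}
 &\text{representation}&p&\text{dimension}\\ \hline
S^3&\C^2&(1,0)&4\\
L_1&\R^3\oplus\C^2&\frac{\sqrt5}{3}(1,0,0)\oplus\frac23(1,0)&7\\
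L_2&\R^3\otimes\C&\frac1{\sqrt2}(0,1,i)&6\\
L_3&\mathcal H&\text{a multiple of }xyz&7\\
L_4&\mathcal H&\text{a multiple of }\re(y+iz)^3&7
\end{array}
\]
Each orbit spans its representation over $\R$. Indeed, $\C^2$, $\R^3$ and
$\mathcal H$ are irreducible and inequivalent. For $L_2$, the span contains
$ip=\pm\frac12E_3p$ and so is a complex subrepresentation of $V_2$.

\subsection{The Laplacian on $\SU(2)$-orbits}

We recall the well-known spectrum of a Berger sphere (see \cite{Tanno}).

\begin{lem}\label{lem:berger}
Let $M=\SU(2)\cdot p$ have finite stabilizer $\Gamma$. Suppose that
$E_1p,E_2p,E_3p$ are orthogonal, with squared lengths $l,l,l'$. Let
$V_n(\lambda)\subset V_n$ be the sum of the weight spaces with
\begin{equation}\label{eq:berger}
\frac{n(n+2)-m^2}{l}+\frac{m^2}{l'}=\lambda .
\end{equation}
Then $\mu_M(\lambda)=\sum_n(n+1)\dim_\C V_n(\lambda)^\Gamma$.
\end{lem}

\begin{proof}
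By the Peter--Weyl theorem, $L^2(M,\C)=\bigoplus V_n^*\otimes V_n^\Gamma$.
The Laplacian acts on the second factor as $-(E_1^2+E_2^2)/l-E_3^2/l'$.
\end{proof}

Suppose that $p\in V_n$ is a unit vector of weight $m$. Then the quadratic form
$X\mapsto|Xp|^2$ is invariant under rotations about $E_3$. So it has the shape
required in the lemma, with $l'=m^2$ and $2l+l'=n(n+2)$. This gives
$(l,l')=(1,1),(2,4),(3,9)$ for $S^3,L_2,A_2$, and
$\frac59(4,0)+\frac49(1,1)=(\frac83,\frac49)$ for $L_1$.
It also gives $(6,36)$ for $L_4$, where $p$ is a sum of two vectors of weights
$\pm6$ whose images under $\su(2)$ are orthogonal. For $L_3$, the tetrahedral
stabilizer acts irreducibly on $\su(2)$, so $l=l'=48/3=16$.

\subsection{The cases $A_1$, $A_2$ and $A_3$}

\subsubsection{The case $A_1$}

\begin{prop}\label{prop:A1}
$\dim\Def(A_1)\le18$.
\end{prop}

Since $A_1$ spans $\R^8$, its stabilizer in $\Spin$ acts faithfully by
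isometries on a flat 3-torus, and so has dimension at most 3. The trivial
deformations therefore have dimension at least 18, and the proposition shows
that $A_1$ is rigid.

\begin{proof}
We have $A_1\cong\{\theta\in(\R/2\pi\Z)^4;\ \sum\theta_j=0\}$ with metric
$\frac14\sum d\theta_j^2$, and $\omega_1$ vanishes on its cone. The characters
are $e^{im\cdot\theta}$ with $m\in\Z^4/\Z(1,1,1,1)$. In an orthonormal frame,
such a character has frequency $k\in\R^3$ with
\[
|k|^2=4\sum m_j^2-\Big(\sum m_j\Big)^2=\sum_{i<j}(m_i-m_j)^2 .
\]
Put $\delta=\max m_j-\min m_j$. If $\delta\le1$, this sum is $0$, $3$ or $4$,
and the value 4 comes from the six permutations of $(1,1,0,0)$. If
$\delta\ge2$, the sum is at least $2\delta^2\ge8$, and the value 8 comes only
from the twelve permutations of $(1,0,0,-1)$. Hence $\mu_{A_1}(8)=12$.

By Cartan's formula, a closed 2-form of order 2 equals
$d(r^2\eta)=2r\,dr\wedge\eta+r^2d\eta$ for a 1-form $\eta$ on $A_1$. It is
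self-dual exactly when $*d\eta=2\eta$ on $A_1$. For the Fourier coefficients
this reads $ik\times\eta_k=2\eta_k$. The operator $ik\times$ has eigenvalues
$0,\pm|k|$, so each $k$ with $|k|^2=4$ contributes one dimension. Thus
$\dim Z(A_1)=6$, and Proposition \ref{prop:SL} applies.
\end{proof}

\subsubsection{The case $A_2$}

The cone $C$ over $A_2$ is the complex surface covered by
\[
\nu:\C^2\setminus\{0\}\to C,\qquad
\nu(a,b)=(a^3,\sqrt3a^2b,\sqrt3ab^2,b^3).
\]
For $X\in\spin$ and $B\in\mathfrak{gl}(4,\C)$, the cone $e^Xe^BC$ is Cayley.
Up to $\Spin$, its link is the Hopf lift of a ${\rm PGL}(4,\C)$-translate of
the twisted cubic. The derivative of this family is $\psi(x)=(X+B)x$.

\begin{prop}\label{prop:A2up}
$\dim\Def(A_2)\le30$.
\end{prop}

\begin{prop}\label{prop:A2low}
The image of $\spin+\mathfrak{gl}(4,\C)$ in $\Def(A_2)$ has dimension at least
$30$.
\end{prop}

It follows that every infinitesimal deformation is tangent to a curve
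$e^{tX}e^{tB}C$, and in particular is unobstructed. By Lemma \ref{lem:complete},
the family contains all associative submanifolds close to $A_2$. Finally
$30>\dim\Spin$, so $A_2$ is not rigid. This gives part 2 of Theorem \ref{thm:A}.

\begin{proof}[Proof of Proposition \ref{prop:A2up}]
We have $\nu^*dz_{14}=9a^2b^2\,da\wedge db=\nu^*dz_{23}$. So $\omega_7|_C=0$
and Proposition \ref{prop:SL} applies.

Since $C$ is K\"ahler, any $\gamma\in Z(A_2)$ can be written as
$f\omega_1+\re\tau$, where $f$ has order 0 and $\tau$ is a $(2,0)$-form of
order 2. The form $\gamma$ is closed and coclosed, and the Laplacian commutes
with contraction by the K\"ahler form. So $f$ is harmonic. Being of order 0, it
is constant. Then $d\re\tau=0$, so $\tau$ is holomorphic. As $\nu$ is cubic,
$\nu^*\tau=h\,da\wedge db$ with $h$ holomorphic and homogeneous of degree 4.
By Hartogs' theorem, $h$ is a binary quartic. Hence $\dim Z(A_2)\le1+10$.

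For $(l,l')=(3,9)$ and $\lambda=8$, equation (\ref{eq:berger}) is
$3n(n+2)-2m^2=72$. It forces $3\mid m$, and $n\le6$ because $|m|\le n$. The
solutions are $(n,m)=(4,0)$ and $(6,\pm6)$. Hence
$\mu_{A_2}(8)\le5+2\cdot7=19$, and $11+19=30$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A2low}]
The space $\spin+\mathfrak{gl}(4,\C)$ has dimension $21+32-15=38$. So it is
enough to show that the real linear maps $Y$ with $Yx\in T_xC$ for all $x\in C$
form a space of dimension at most 8.

The plane $T_xC=T_{ix}C$ is complex, so the antilinear part $Y''$ of $Y$ is also
tangent to $C$. In $\Lambda^3_\C\C^4$ this means that
\[
Y''\nu(u)\wedge\partial_a\nu(u)\wedge\partial_b\nu(u)=0\qquad(u\in\C^2).
\]
The first factor is a polynomial in $\bar u$ and the others are polynomials in
$u$. We may therefore treat the two as independent variables, and conclude that
$Y''\nu(u')\in T_{\nu(u)}C$ for all $u,u'\ne0$. The tangent planes at
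$\nu(1,0)$ and $\nu(0,1)$ meet only in $0$, and $C$ spans $\C^4$. Hence $Y''=0$.

So $Y$ is complex linear, and induces a holomorphic vector field on the twisted
cubic, which is a copy of $\C P^1$. Such fields form a space of complex
dimension 3. If the field vanishes, every point of the connected set $C$ is an
eigenvector, so $Y$ is a scalar. This gives the bound $2(3+1)=8$.
\end{proof}

\begin{rem}
The proof shows that the linear maps tangent to $C$ are exactly
$\C\cdot{\rm id}\oplus\mathfrak{sl}(2,\C)$. This space meets $\spin$ in
$\su(2)$. So the trivial deformations of $A_2$ have dimension 18 and
codimension 12. The numbers given in \cite{Kawai} are 17 and 13. They count the
Hopf circle as part of the stabilizer, but that circle does not preserve $\Phi$.
The total and the theorem are unaffected.
\end{rem}

\subsubsection{The case $A_3$}

Let $h$ be a homogeneous complex polynomial of degree 4 in $a,b$, viewed as a
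function on $\SU(2)$. Define $F_h:\SU(2)\to\C^4$ by
\[
F_h(g)=g\cdot\big(\,\overline{h(g)},\ 1,\ i,\ -ih(g)\big).
\]
For small $h$, the map $F_h/|F_h|$ is an embedding. We denote its image by
$A_3(h)$, so that $A_3(0)=A_3$.

\begin{prop}\label{prop:A3fam}
$A_3(h)$ is associative.
\end{prop}

\begin{prop}\label{prop:A3non}
For some $h$, the derivative $\psi_h\in\Def(A_3)$ of $t\mapsto A_3(th)$ at
$t=0$ is non-trivial.
\end{prop}

Together these give part 3 of Theorem \ref{thm:A}.

\begin{proof}[Proof of Proposition \ref{prop:A3fam}]
The complex structure associated with $\omega_6$ is
\[
Jz=(-\bar z_4,-\bar z_3,\bar z_2,\bar z_1).
\]
Put $q=(\bar h,1,i,-ih)$. Apply $g^{-1}\in\Spin$ to the tangent plane of the
cone at $F_h(g)$. The result is spanned by $q$ and the vectors $Eq+dq(E)$,
where $E\in\su(2)$ also denotes a left invariant vector field. It suffices to
show that this plane is $J$-invariant.

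Since $h$ is a holomorphic quartic, we have $dh(E_3)=4ih$ and
$dh(E(\zeta))=\bar\zeta h'$, where $h'=\bar b\,\partial_ah-\bar a\,\partial_bh$.
Put $\kappa=\sqrt3+\overline{h'}$. By (\ref{eq:action}), the choice $E=E_3$
gives
\[
(-i\bar h,\ i,\ 1,\ h)=Jq,
\]
and the choice $E=E(\zeta)$ gives
\[
v(\zeta)=\big(\kappa\zeta,\ \ 2i\zeta-\sqrt3\,\bar h\bar\zeta,\ \
-2\bar\zeta-\sqrt3\,ih\zeta,\ \ -i\bar\kappa\bar\zeta\,\big).
\]
Comparing entries, we see that $Jv(\zeta)=v(-i\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A3non}]
Let $W$ be the irreducible real representation of $\SU(2)$ on trace-free
symmetric $3\times3$ matrices. By the Clebsch--Gordan formula, $\su(4)$ has
irreducible summands of dimensions $3,5,7$. Its complement in $\spin$ has
dimension 6. So $W$ occurs at most twice among the trivial deformations. We
exhibit three copies of $W$ in $\Def(A_3)$.

Put $p=(0,1,i,0)$. By the previous proof with $h=0$, the tangent plane of the
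cone at $gp$ is $gT$, where $T$ is the real span of
\[
p,\qquad(0,i,1,0),\qquad
(\sqrt3\zeta,\ 2i\zeta,\ -2\bar\zeta,\ -\sqrt3i\bar\zeta)\quad(\zeta\in\C).
\]
Also $\psi_h(gp)=g\cdot(\bar h,0,0,-ih)$ lies in $gQ$, where
$Q=\{(w,0,0,-i\bar w);\ w\in\C\}$. The function $z_3-i\bar z_2$ vanishes on $Q$
and on the first two vectors above, and equals $-4\bar\zeta$ on the third. It
follows that $Q\cap T=0$. So the equivariant real linear map $h\mapsto\psi_h$ is
injective. Its image $U$ is isomorphic to $V_4\cong W\oplus W$.

The matrices $i\sum S_{jk}E_jE_k$ with $S\in W$, acting on $\C^4$, are
skew-Hermitian, and they are trace-free by equivariance. One of them is
$X=i(E_1E_3+E_3E_1)$, and (\ref{eq:action}) gives
\[
Xp=-4\sqrt3\,(1,0,0,i).
\]
The function $z_4+i\bar z_1$ vanishes on $T+Q$ but not at $Xp$. So these
matrices give a copy of $W$ among the trivial deformations which is not
contained in $U$. If $U$ were trivial too, $W$ would occur three times among
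the trivial deformations, a contradiction.
\end{proof}

\subsection{The cases $S^3$, $L_1$, $L_2$, $L_3$ and $L_4$}

\begin{prop}\label{prop:linear}
On each of these orbits, every eigenfunction with eigenvalue $3$ is the
restriction of a linear function.
\end{prop}

By Proposition \ref{prop:Lag}, this proves Theorem \ref{thm:L}.

\begin{proof}
Linear functions are harmonic on the cone, so they are eigenfunctions with
eigenvalue 3. By Section 4.1 they form spaces of dimensions $4,7,6,7,7$
respectively. It remains to bound $\mu(3)$ by these numbers. Equation
(\ref{eq:berger}) with $\lambda=3$ is as follows.
\[
\begin{array}{c|c|c|c}
 &(l,l')&\text{equation}&\text{solutions }(n,m)\\ \hline
S^3&(1,1)&n(n+2)=3&(1,\pm1)\\
L_1&(\frac83,\frac49)&n(n+2)+5m^2=8&(1,\pm1),\ (2,0)\\
L_2&(2,4)&2n(n+2)-m^2=12&(2,\pm2)\\
L_3&(16,16)&n(n+2)=48&n=6\\
L_4&(6,36)&6n(n+2)-5m^2=108&(6,\pm6)
\end{array}
\]
To check the last column, note that $|m|\le n$ forces $n\le2$ in the first three
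rows. In the last row it forces $n\le6$, and $6\mid m$.

In the first three cases Lemma \ref{lem:berger} gives $\mu(3)\le4,7,6$.
The stabilizer of $xyz$ contains the diagonal matrices of ${\rm SO}(3)$, and the
only cubics invariant under these are the multiples of $xyz$. Hence
$\mu_{L_3}(3)\le7$. The stabilizer of $\re(y+iz)^3$ contains
${\rm diag}(-1,1,-1)$, which exchanges the weight spaces $m=\pm6$. So the
invariant part of their sum is at most a complex line, and $\mu_{L_4}(3)\le7$.
\end{proof}

\end{document}
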